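\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\NE}{\mathsf{NE}}
\newcommand{\net}{\mathsf{net}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\renewcommand{\labelitemi}{$\triangleright$}

\title[Conway and Guttmann's occurrence conjecture]{Conway and Guttmann's occurrence conjecture, patterns with two layers, and growth diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

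\begin{document}

\begin{abstract}
Conway and Guttmann conjectured that for a pattern of length four, the number of permutations of length $n$ with exactly $r$ copies of the pattern is asymptotic to $K$ or to $Kn^r$ times the number of avoiders. We prove this for every pattern that is Wilf-equivalent to $1234$, that is, for four of the seven symmetry classes. More generally, for any direct sum of two decreasing patterns other than $12$, we show that the ratio is asymptotic to $(\kappa n)^r/r!$. The constant $\kappa$ equals $1/24$ for $2143$, and the kernel method gives $\kappa=\frac{3\sqrt3}{2\pi}-\frac{9}{2\pi^2}-\frac13$ for $1432$.

\smallskip
\noindent\textbf{2020MSC}. 05A05, 05A16, 60C05.
\end{abstract}

\maketitle

\section{Introduction}

The problem of counting permutations that contain a pattern a prescribed number of times was put forward in 1996 by Noonan \cite{Noo} and by Noonan and Zeilberger \cite{NZ}. It has proved much harder than pattern avoidance. One reason is that the bijections behind the classical Wilf-equivalences do not preserve the number of copies.

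Let $\fS_n$ denote the set of permutations of length $n$. A \textit{copy} of a pattern $q$ in $\sigma\in\fS_n$ is a subsequence of $\sigma$ whose entries have the same relative order as $q$. We write $s_{n,r}(q)$ for the number of $\sigma\in\fS_n$ with exactly $r$ copies of $q$, and put $s_n(q):=s_{n,0}(q)$. The \textit{direct sum} $\alpha\oplus\beta$ is formed by placing $\beta$ above and to the right of $\alpha$, and $\delta_a:=a\cdots21$ is the decreasing pattern of length $a$.

Two kinds of behavior are visible already in length three. Noonan \cite{Noo} and B\'ona \cite{Bon98} proved, respectively, that
$$s_{n,1}(123)=\frac3n\binom{2n}{n+3}\qquad\text{and}\qquad s_{n,1}(132)=\binom{2n-3}{n-3}.$$
Divided by the Catalan number, the first expression tends to $3$, whereas the second grows like $n/8$. For $132$ and arbitrary $r$, see B\'ona \cite{Bon97} and Mansour and Vainshtein \cite{MV}.

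The patterns of length four fall into seven symmetry classes. Four of them, represented by $1234$, $1243$, $1432$ and $2143$, make up a single Wilf class \cite{BWX}, for which Regev's theorem \cite{Reg} gives
\begin{align}\label{eq:regev4}
s_n(q)\sim\frac{81\sqrt3}{16\pi}\cdot\frac{9^n}{n^4}.
\end{align}
After extensive enumeration and series analysis, Conway and Guttmann \cite{CG} predicted the asymptotics in all seven classes. We state their prediction as it is formulated in \cite{Wai26}, up to symmetry.

\begin{conjecture}[Conway--Guttmann]\label{conj:CG}
For each $r\ge1$ there is a constant $K=K(q,r)>0$ such that, as $n\to\infty$,
$$\frac{s_{n,r}(q)}{s_n(q)}\sim\begin{cases}K,& q\in\{1234,1243\},\\ Kn^r,& q\in\{1432,2143,1324,1342,2413\}.\end{cases}$$
\end{conjecture}

The closest earlier results are due to Waite. He showed in \cite{Wai25} that the ratio is $\Theta(1)$ for a family of patterns that includes $1234$. In \cite{Wai26} he showed that it is $\Theta(n^r)$ for a family that includes, up to symmetry, $1432$, $2143$, $1324$ and $1342$, and he left open the order of magnitude for $1243$. These bounds come from injections and do not give the existence of the constant $K$.

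Our first theorem supplies the asymptotic equivalence for the whole Wilf class of $1234$.

\begin{theorem}\label{th:four}
Fix $r\ge1$ and let $n\to\infty$. Then
\begin{align}
\frac{s_{n,r}(2143)}{s_n(2143)}&\sim\frac{1}{r!}\left(\frac{n}{24}\right)^r,\label{eq:2143}\\
\frac{s_{n,r}(1432)}{s_n(1432)}&\sim\frac{n^r}{r!}\left(\frac{3\sqrt3}{2\pi}-\frac{9}{2\pi^2}-\frac13\right)^r,\label{eq:1432}
\end{align}
and for $q\in\{1234,1243\}$ there is a constant $K(q,r)\in(0,\infty)$ with
\begin{align}\label{eq:1234}
\frac{s_{n,r}(q)}{s_n(q)}\to K(q,r).
\end{align}
\end{theorem}

The constant in \eqref{eq:1432} is $0.03771\ldots$. The common shape of \eqref{eq:2143} and \eqref{eq:1432} is explained by a result for patterns of every length.

\begin{theorem}\label{th:layers}
Let $q=\delta_a\oplus\delta_b$ with $a,b\ge1$ and $a+b\ge3$. There is a constant $\kappa_q>0$ such that for every fixed $r\ge1$,
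\begin{align}\label{eq:layers}
s_{n,r}(q)\sim\frac{(\kappa_qn)^r}{r!}\,s_n(q).
\end{align}
\end{theorem}

\begin{corollary}
Conjecture \ref{conj:CG} holds for $1234$, $1243$, $1432$ and $2143$.
\end{corollary}

The other three classes of Conjecture \ref{conj:CG} are not treated here.

\section{Permutations as words}

We draw $\sigma\in\fS_n$ in the square $[0,n]^2$, with a point in the cell in column $i$ and row $\sigma_i$. A \textit{path} goes from $(0,n)$ to $(n,0)$ by unit east and south steps. It has one step for each column and one for each row. A cell lies below the path exactly when its column step comes before its row step.

For a lattice point $p$, let $\SW(p)$ and $\NE(p)$ be the sets of points of $\sigma$ southwest and northeast of $p$. Let $\lambda(p)$ and $\nu(p)$ be their Robinson--Schensted shapes. By Greene's theorem \cite{Gre}, the first $j$ rows of a shape have as many boxes as the largest union of $j$ increasing subsequences has points. In particular, the number of rows is the length of a longest decreasing subsequence.

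Each step of a path changes one of $\lambda$ and $\nu$ by one box. We record the step by a \textit{column letter} $C_i$ or a \textit{row letter} $R_i$, with an integer \textit{index} $i$:
\begin{itemize}
\item an east step gives $C_j$ if $\lambda$ gains a box in row $j$, and $C_{1-j}$ if $\nu$ loses a box in row $j$;
\item a south step gives $R_j$ if $\lambda$ loses a box in row $j$, and $R_{1-j}$ if $\nu$ gains a box in row $j$.
\end{itemize}
A word is \textit{admissible} if it describes in this way a sequence of pairs of partitions that begins and ends with $(\varnothing,\varnothing)$.

\begin{lemma}\label{le:growth}
The above encoding is a bijection from the pairs formed by a permutation in $\fS_n$ and a path onto the admissible words of length $2n$. If the path is pushed across one cell towards the southwest, the word changes by the rule
\begin{align}\label{eq:rule}
C_iR_j\to R_jC_i\quad(i\ne j),\qquad\qquad C_iR_i\to R_{i-1}C_{i-1}.
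\end{align}
The cell contains a point if and only if the replaced factor is $C_1R_1$.
\end{lemma}

\begin{proof}
Fomin's growth diagrams \cite{Fom}, in the form given in \cite[Sect.~2]{Kra}, put the placements of non-attacking points on a Ferrers board in bijection with the sequences of shapes along its border. These sequences begin and end with $\varnothing$. They gain a box at each occupied column, lose a box at each occupied row, and are otherwise constant. Apply this to the board below the path, and to the board above it turned through $180^\circ$. The two placements form a permutation when each line is occupied in exactly one of them.

For positive indices, \eqref{eq:rule} is Fomin's backward local rule for $\lambda$. For nonpositive indices it is the forward local rule for $\nu$. Letters that concern different shapes commute. Finally, a point that passes to the upper board lengthens the first row of $\nu$, which gives $C_1R_1\to R_0C_0$.
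\end{proof}

The rule \eqref{eq:rule} is invertible and refers only to letters, so it can be applied to any word $v$. Let $\net_i(v)$ be the number of $C_i$'s in $v$ minus the number of $R_i$'s. We shall use three observations.

\begin{itemize}
\item[(W1)] The rule and its inverse assign an index to every edge of the rectangle spanned by the steps of $v$. Call a column letter and a row letter \textit{partners} if $C_1R_1\to R_0C_0$ takes place in their cell. Indices weakly decrease downwards and leftwards, so a letter has at most one partner. Two letters of a factor of $v$ are partners in that factor if and only if they are partners in $v$.
\item[(W2)] Each $\net_i$ is invariant under \eqref{eq:rule}.
\item[(W3)] If the letters of positive index in $v$ describe a sequence of partitions from $\lambda$ to $\lambda'$, then they still do so after \eqref{eq:rule} or its inverse is applied. Indeed, partitions are closed under union and intersection, a box can always be added to row $1$, and a box can be added to row $i\ge2$ exactly when one can be removed from row $i-1$.
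\end{itemize}
The \textit{normal form} of $v$ is the word obtained by applying \eqref{eq:rule} until all row letters precede all column letters.

\section{Patterns with two layers}\label{sec:layers}

Throughout this section $q=\delta_a\oplus\delta_b$. By reverse-complement symmetry we may assume that $a\ge2$. Put
$$d:=a+b-1\qquad\text{and}\qquad *:=C_{2-b}R_{2-b}.$$
The $d-1$ indices $2-b,\ldots,a-1$ are called \textit{ordinary}, and larger indices are called \textit{special}. An admissible word is \textit{canonical} if all its indices are at least $2-b$ and every factor $C_iR_j$ equals $*$. These factors are its \textit{corners}.

For a permutation $\sigma$, let $\Phi$ be the set of cells whose southwest vertex $p$ has a copy of $\delta_b$ in $\NE(p)$. This is a Ferrers board of the kind used in \cite{BWX}.

\begin{lemma}\label{le:canonical}
Every permutation has exactly one canonical word, and its path is the border of $\Phi$.
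\end{lemma}

\begin{proof}
All indices are at least $2-b$ if and only if $\nu$ has fewer than $b$ rows along the path, that is, if and only if $\Phi$ lies below the path. For such a path, the cell of a factor $C_iR_j$ belongs to $\Phi$ exactly when pushing the path across it creates the index $1-b$. By \eqref{eq:rule}, this means that the factor is $*$. The border of $\Phi$ is the only such path for which all these cells belong to $\Phi$.
\end{proof}

A \textit{cluster} of a canonical word is a factor that starts when $\lambda$ acquires an $a$-th row and stops when that row next disappears. It begins with $C_a$ and ends with $R_a$, so it contains a corner. Every special letter lies in a cluster.

\begin{lemma}\label{le:cluster}
For each copy $x_1\cdots x_ay_1\cdots y_b$ of $q$, the column letters of $x_a$ and $y_1$ and the row letters of $y_b$ and $x_1$ lie in one cluster, which is said to \emph{own} the copy. A cluster that owns $k$ copies has at most $k$ corners and at most $k^2$ special column letters. In particular $k\ge1$, and if $k=1$ then the cluster is
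\begin{align}\label{eq:simple}
C_a\,e*f\,R_a,
\end{align}
where $e$ is a word in ordinary column letters and $f$ is a word in ordinary row letters.
\end{lemma}

\begin{proof}
The cell in the column of $y_1$ and the row of $y_b$ belongs to $\Phi$. Hence the four letters occur in the order listed. At each lattice point of the path between the first and the last of them, $\SW$ contains $x_1\cdots x_a$. This proves the first claim.

Now take a corner inside a cluster. Let $p$ and $p^-$ be the northeast and southwest vertices of its cell. The set $\NE(p^-)$ contains a copy of $\delta_b$. This copy uses both the column and the row of the cell, because the neighboring cells above and to the right are not in $\Phi$.

If $b\ge2$, then $\SW(p)=\SW(p^-)$. If $b=1$, then $\SW(p)$ has one more point, which lies northeast of all the others. In both cases every copy of $\delta_a$ in $\SW(p)$ lies in $\SW(p^-)$, and so extends to a copy of $q$ owned by the cluster. Different corners give different copies, so there are at most $k$ corners.

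Moreover, $\SW(p)$ has at most $k$ copies of $\delta_a$. Deleting at most $k$ points therefore leaves a union of $a-1$ increasing subsequences, and $\lambda(p)$ has at most $k$ boxes below row $a-1$. Thus the run of column letters leading to each corner contains at most $k$ special letters.
\end{proof}

It follows that the $q$-avoiders in $\fS_n$ correspond to the set $\cW_n$ of canonical words of length $2n$ without special letters. Two applications of the theorem of Backelin, West and Xin \cite{BWX} show that $q$ is Wilf-equivalent to $12\cdots(d+1)$. Hence, by \cite{Reg},
\begin{align}\label{eq:regev}
|\cW_n|=s_n(q)\sim c_d\,d^{2n}n^{-(d^2-1)/2}\qquad(c_d>0).
\end{align}

A \textit{hook} is a word $h=e*f$ with $e$ and $f$ as in \eqref{eq:simple}, possibly empty. Each $w\in\cW_n$ factors uniquely as
\begin{align}\label{eq:hooks}
w=f_0\,h_1h_2\cdots h_k\,e_0,
\end{align}
where the $h_i$ are hooks, $f_0$ consists of row letters, and $e_0$ consists of column letters. The weights $d^{-|h|}$ sum to $1$ over all hooks, and the mean length under these weights is $2d$. Let $(H_i)_{i\in\mathbb Z}$ be independent random hooks with this law. We call a probability \textit{negligible} if it is $O(n^{-c})$ for every $c$.

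\begin{lemma}\label{le:lln}
Let $w$ be uniform in $\cW_n$. Apart from an event of negligible probability, all its hooks have length at most $\log^2n$. Let $F$ be a function of $2L+1$ hooks that is bounded by a polynomial in their total length. Then
$$\frac1n\sum_{L<i\le k-L}F(h_{i-L},\ldots,h_{i+L})\to\frac1d\,\bE F(H_{-L},\ldots,H_L)$$
in $p$-th mean for every $p<\infty$.
\end{lemma}

\begin{proof}
Put $h_0:=e_0*f_0$. The events $\{H_0=h_0,\ldots,H_k=h_k\}$, for $w\in\cW_n$, are disjoint and have probability $d^{-2n-2}$ each. By \eqref{eq:regev}, an event that is negligible for $(H_i)$ is therefore negligible for $w$.

The lengths $|H_i|$ have exponential tails. So, up to negligible probability, $H_0,\ldots,H_n$ have length at most $\log^2n$. Truncate at this length, split the sums of $F$ into $2L+1$ sums of independent terms, and apply Hoeffding's inequality. Up to negligible probability, all partial sums of at most $n+1$ lengths, or values of $F$, then lie within $n^{2/3}$ of their means. In particular $k=n/d+O(n^{2/3})$. The sum in the lemma is always bounded by a polynomial in $n$, so the exceptional event does not affect its moments.
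\end{proof}

\begin{definition}\label{def:slot}
A \textit{slot} in a hook is a factor of the form $e*f$, and \textit{filling} it means replacing it by \eqref{eq:simple}. Given a slot in $h_i$, fill it in the window $h_{i-L}\cdots h_{i+L}$. The slot is \textit{$L$-decided} if, in the resulting word,
\begin{enumerate}
\item each of the two new letters is immediately preceded by a factor $v$ with $\net_{a-1}(v)>0$;
\item every letter of the new factor \eqref{eq:simple} has a partner.
\end{enumerate}
It is \textit{$L$-good} if, in addition, the points given by pairs of partners form exactly one copy of $q$ whose four letters from Lemma \ref{le:cluster} lie in the new factor.
\end{definition}

Suppose that the window lies in a word of $\cW_n$. Condition (1) ensures that $\lambda_{a-1}\ge1$ at both ends of the slot, and hence throughout it. The filled word is then admissible and canonical.

Under condition (2), a copy owned by the new cluster has both letters of each of $x_1$, $x_a$, $y_1$, $y_b$ in the window. The same is then true for the points of the copy between them. By (W1), the number of copies owned by the cluster does not depend on anything outside the window.

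In particular, an $L$-decided slot is $(L+1)$-decided, and it is $L$-good if and only if it is $(L+1)$-good. We call a slot \textit{good} if it is $L$-good for some $L$.

\begin{lemma}\label{le:decided}
Almost surely, every slot of $H_0$ is $L$-decided for all large $L$. The expected number $\gamma_q$ of good slots of $H_0$ is finite and positive.
\end{lemma}

\begin{proof}
For each ordinary $i$, the variables $\net_i(H_j)$ are independent, identically distributed, symmetric and nonconstant. Almost surely, their partial sums in either direction are unbounded above and below. This gives condition (1).

For (2), fill a slot and bring the filled hook to normal form. The letters $C_a$ and $R_a$ keep their index until they meet, so all resulting indices are smaller than $a$. Next bring $H_1\cdots H_L$ to normal form. As $L$ grows, its row letters form longer and longer prefixes of an infinite word $\rho$. By (W2), $\rho$ contains each of $R_1,\ldots,R_{a-1}$ infinitely often.

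Now move the column letters of the hook through $\rho$, starting with the rightmost. A letter of positive index drops to index $0$ after finitely many moves, and so finds a partner. Each passage changes only finitely many letters of positive index in $\rho$, so the argument applies to the next column letter as well. Hence every column letter of positive index has a partner.

Row letters of nonpositive index are treated in the same way with the inverse rule, which raises their index to $1$. The two remaining cases follow by reversing the word and exchanging $C$ with $R$.

A hook $h$ has at most $|h|^2$ slots, so $\gamma_q<\infty$. By Lemma \ref{le:cluster}, the canonical word of $q$ itself arises by filling a slot in some $w\in\cW_d$. The word $*\,w\,*$ is a concatenation of hooks, so it occurs around $H_0$ with positive probability. The corresponding slot is then almost surely good.
\end{proof}

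We can now count the permutations with $r$ copies.

\begin{proof}[Proof of Theorem \ref{th:layers}]
Deleting the special letters of a canonical word cuts $\lambda$ down to its first $a-1$ rows and preserves the corners. By Lemma \ref{le:cluster}, the word of a permutation with $r$ copies is therefore obtained from some $w\in\cW_{n-j}$, with $j\le r^2$, by inserting $2j$ letters of bounded index. There are at most $r$ clusters, and each of them lies within $r$ consecutive hooks.

First suppose that there are fewer than $r$ clusters. If all hooks of $w$ have length at most $\log^2n$, there are $O(n^{r-1}\log^{O(1)}n)$ possible insertions. For any $w$ there are only polynomially many. By Lemma \ref{le:lln}, this case contributes $o(n^rs_n(q))$.

If there are $r$ clusters, each owns one copy. The permutation is then described uniquely by a word $w\in\cW_{n-r}$ and a set of $r$ slots in different hooks. Fix $L$. Sets in which two hooks are within distance $L$ of each other, or one is within distance $L$ of an end, contribute $o(n^rs_n(q))$ as before. Any other set of $L$-decided slots yields a permutation with $r$ copies exactly when all its slots are $L$-good.

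Let $g_L$ be the expected number of $L$-good slots of $H_0$, and let $u_L$ be the expected number of its slots that are not $L$-decided. Lemma \ref{le:lln} gives
$$\limsup_{n\to\infty}\left|\frac{s_{n,r}(q)}{n^rs_{n-r}(q)}-\frac{1}{r!}\Big(\frac{g_L}{d}\Big)^r\right|\le\frac{u_L}{d}\left(\frac{\bE|H_0|^2}{d}\right)^{r-1}.$$
By Lemma \ref{le:decided} and dominated convergence, $g_L\to\gamma_q$ and $u_L\to0$. Since $s_{n-r}(q)\sim d^{-2r}s_n(q)$, we obtain \eqref{eq:layers} with
\begin{equation}\label{eq:kappa}
\kappa_q=\gamma_q/d^3.\qedhere
\end{equation}
\end{proof}

\section{The constants for $2143$ and $1432$}

In this section $d=3$. For given words $e$ and $f$, the hook $H_0$ has the slot $e*f$ with probability $3^{-|e|-|f|}$. Conditionally on this event, the words before and after the slot are independent, and their laws do not depend on $e$ or $f$.

By Lemma \ref{le:lln}, every finite sequence of hooks occurs in some $\cW_n$. We may therefore examine a decided slot inside an actual permutation, in which the filled slot is the only cluster. If this permutation has a single copy $x_1\cdots x_ay_1\cdots y_b$, then $C_a$ is the column letter of $x_a$ and $R_a$ is the row letter of $x_1$. The corner consists of the column letter of $y_1$ and the row letter of $y_b$.

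\begin{proof}[Proof of \eqref{eq:2143}]
Let $a=b=2$, and suppose that $C_2\,e*f\,R_2$ owns a single copy $x_1x_2y_1y_2$. A point in a column of $e$ lies above $x_1$, since otherwise it could replace $x_2$. It lies below $y_2$, since otherwise it could replace $y_1$. So it lies in a row of $f$. Likewise every point in a row of $f$ lies in a column of $e$. These points are increasing, since an inversion among them could replace $y_1y_2$. Hence $e=C_1^j$ and $f=R_1^j$ for some $j\ge0$.

Conversely, for such $e$ and $f$, the points having a letter in the cluster form the pattern $21\oplus(12\cdots j)\oplus21$, which contains $2143$ exactly once. Therefore $\gamma_{2143}=\sum_{j\ge0}9^{-j}=9/8$, and \eqref{eq:kappa} gives $\kappa_{2143}=1/24$.
\end{proof}

For $1432$ we work with its reverse-complement $3214$. Thus $a=3$, $b=1$ and $*=C_1R_1$. Letters of nonpositive index commute with those of positive index, and we omit them from normal forms.

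Bring longer and longer portions of the word before a slot to normal form, and read the indices of the column letters from right to left. In the limit this gives an infinite word $X$ in the letters $1$ and $2$. By (W2), both letters occur in it infinitely often almost surely. Its letters stand for the columns of the points southwest of the start of the cluster. Let $m$ be the number of initial $1$'s of $X$.

The word after the slot defines a word $X'$ of row indices and a number $m'$ in the mirror-image way. The variables $m$ and $m'$ are independent and have the same law. Put
$$A:=\sum_{i\ge0}3^{-i}\,\bP(m\ge i).$$

\begin{lemma}\label{le:gamma}
We have $\gamma_{3214}=A^2-9(A-1)^2$.
\end{lemma}

\begin{proof}
Consider a cluster $C_3\,e*f\,R_3$ with $|e|=i$ and $|f|=j$. Let $x_3$ be the point in the column of $C_3$, let $x_1$ be the point in the row of $R_3$, and let $y$ be the point in the corner. Let $D$ be the set of points left of $x_3$ and below $x_1$. We claim that there is exactly one copy if and only if the following hold:
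\begin{enumerate}
\item[(a)] no point lies both in a column of $e$ and in a row of $f$;
\item[(b)] the points in the rows of $f$ are increasing and lie to the right of $D\cup\{x_1\}$, and the points in the columns of $e$ are increasing and lie above $D\cup\{x_3\}$;
\item[(c)] exactly one point lies inside the box with opposite vertices $x_1$ and $x_3$.
\end{enumerate}

Suppose that $x_1x_2x_3y$ is the only copy. Then (a) and (c) hold, because $y$ and $x_2$ cannot be replaced. A point of $D$ that is right of $x_2$ or above $x_2$ would create a second $321$ southwest of $y$. So $x_2$ is both the rightmost and the highest point of $D$. The points in the rows of $f$ lie to the right of $x_2$, since otherwise they could replace $x_1$. They are increasing because they lie northwest of $x_3$. The columns of $e$ are handled symmetrically, and (b) follows.

Conversely, assume (a) and (b). The first point of a copy lies in a row of the cluster, its third point lies in a column of the cluster, and its last point is $y$. The points in these rows are increasing, and so are the points in these columns. Hence the second point lies in $D$. By (b), the first and third points are then $x_1$ and $x_3$. This proves the claim.

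We now translate the three conditions into letters. Given (a), condition (b) says that $ef$ has normal form $R_1^jC_1^i$, that $m\ge j$, and that $m'\ge i$. As \eqref{eq:rule} is invertible, this determines $ef$. It is $C_2^jC_1^{i-j}R_2^j$ if $i\ge j$, and $C_2^iR_1^{j-i}R_2^i$ if $i\le j$.

The cluster then has normal form $R_1^jR_2C_2C_1^i$. The letters $R_1^j$ take the first $j$ columns of $X$ and leave a word $1^{m-j}\,2\,2^t\,1\cdots$ with $t\ge0$. The letter $R_2$ turns the first $2$ into a $1$, and finds its partner at the last $1$ displayed. The same happens on the other side. So the box in (c) has the word
$$C_2^t\,C_1^{m-j+1}\,R_1^{m'-i+1}\,R_2^{t'}$$
along its top and right sides. By \eqref{eq:rule}, it contains $1+\min(m-j,m'-i)$ points. Consequently,
$$\gamma_{3214}=\sum_{i,j\ge0}3^{-i-j}\Big(\bP(m\ge j)\bP(m'\ge i)-\bP(m>j)\bP(m'>i)\Big),$$
and $\sum_{i\ge0}3^{-i}\,\bP(m>i)=3(A-1)$.
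\end{proof}

Reading the word before the slot backwards, and skipping its corners, gives a walk on $\mathbb Z^2$ with two modes. It starts in mode $C$, and in each mode it has three equally likely moves:
\begin{itemize}
\item in mode $C$, it subtracts $(1,0)$, subtracts $(0,1)$, or switches to mode $R$;
\item in mode $R$, it adds $(1,0)$, adds $(0,1)$, or switches to mode $C$.
\end{itemize}

\begin{lemma}\label{le:exit}
Let $i\ge1$ and start the walk $(k,l)$ at $(i+1,1)$. Then $m<i$ if and only if the walk reaches the line $l=0$ before the line $k=l$.
\end{lemma}

\begin{proof}
The pair $(k-2,l-1)$ starts at $(i-1,0)$, and it remains a partition until one of the two lines is reached. Call a word \textit{legal} if reading it backwards from $(i-1,0)$ produces only partitions. By (W3), a word is legal exactly when its normal form is.

Suppose that $m<i$. Let $C_2v$ be the suffix whose first letter yields the first $2$ of $X$. Since this letter keeps its index, $v$ has normal form $R_1^tC_1^m$ for some $t$. Thus $v$ is legal and $\net_2(v)=0$, so the letter $C_2$ takes the walk to $l=0$.

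Conversely, suppose that the walk reaches $l=0$ first, at the first letter of a suffix $C_2v$. Then $v$ is legal and leads between two partitions with empty second row. Its normal form therefore has no index $2$, and at most $i-1$ letters $C_1$. So the initial $C_2$ keeps its index, and $m<i$.
\end{proof}

It remains to solve a Dirichlet problem in the quarter plane. We use the kernel method, in the manner in which it is applied to discrete harmonic functions in \cite{Ras}.

\begin{lemma}\label{le:A}
We have $A=\dfrac{9\sqrt3}{4\pi}$.
\end{lemma}

\begin{proof}
For $k,l\ge1$, let $h_C(k,l)$ be the probability that the walk started at $(k,l)$ in mode $C$ first leaves the quadrant through $l=0$, minus the probability that it first leaves through $k=0$. Define $h_R$ likewise. Both functions are antisymmetric, so they vanish on the diagonal. Lemma \ref{le:exit} gives $\bP(m\ge i)=1-h_C(i+1,1)$ for all $i\ge0$.

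Let
$$\cC(x,y):=\sum_{k,l\ge1}h_C(k,l)x^{k-1}y^{l-1},\qquad\cR(x,y):=\sum_{k,l\ge1}h_R(k,l)x^{k-1}y^{l-1}.$$
These series converge for $|x|,|y|<1$. Conditioning on the first move yields
\begin{align}
(3-x-y)\,\cC(x,y)&=\cR(x,y)+\frac1{1-x}-\frac1{1-y},\label{eq:fe1}\\
\Big(3-\frac1x-\frac1y\Big)\cR(x,y)&=\cC(x,y)-\frac{\cR(0,y)}{x}-\frac{\cR(x,0)}{y}.\label{eq:fe2}
\end{align}
Put $g(x):=x\cR(x,0)$. Setting $(x,y)=(1/3,0)$ in \eqref{eq:fe1} gives
\begin{align}\label{eq:Ag}
A=\frac32-\cC\Big(\frac13,0\Big)=\frac{21}{16}-\frac98\,g\Big(\frac13\Big).
\end{align}
On the kernel curve $(3-x-y)(3-1/x-1/y)=1$, the bivariate series can be eliminated from \eqref{eq:fe1} and \eqref{eq:fe2}. Since $\cR(0,y)=-\cR(y,0)$, what is left is
\begin{align}\label{eq:kernel}
g(x)-g(y)=\frac{xy(x-y)}{(1-x)(1-y)(3-x-y)}.
\end{align}

Define
$$x(\theta):=\tan\theta\,\tan\Big(\frac\pi3-\theta\Big)=\frac{2\cos(2\theta-\pi/3)-1}{2\cos(2\theta-\pi/3)+1}.$$
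The second expression shows that $1-|x(\theta)|^2\ge4/(9\cosh(2\operatorname{Im}\theta))$ on the strip $0\le\operatorname{Re}\theta\le\pi/3$. Hence $\Gamma(\theta):=g(x(\theta))$ is analytic there, and is $O(e^{2|\operatorname{Im}\theta|})$.

For $x=x(\theta)$, $y=x(-\theta)$ and $t=\tan^2\theta$, we have
$$x+y=\frac{-8t}{1-3t},\qquad xy=\frac{-t(3-t)}{1-3t},\qquad x-y=\frac{2\sqrt3\,(1+t)\tan\theta}{1-3t}.$$
So $(x,y)$ lies on the kernel curve. By \eqref{eq:kernel} and the definition of $x(\theta)$,
\begin{align}\label{eq:Gamma}
\Gamma(\theta)-\Gamma(-\theta)=\sqrt3\sin2\theta-2\sqrt3\tan\theta,\qquad\Gamma\Big(\frac\pi3-\theta\Big)=\Gamma(\theta)
\end{align}
for all imaginary $\theta$. Since $\tan\theta=\int_0^\infty\sinh(u\theta)/\sinh(u\pi/2)\,du$, the function
$$\Gamma_0(\theta):=\cos\Big(2\theta-\frac\pi3\Big)+\sqrt3\int_0^\infty\frac{\cosh(u(\theta-\pi/6))-1}{\sinh(u\pi/6)\sinh(u\pi/2)}\,du$$
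also satisfies \eqref{eq:Gamma}. It is analytic on the strip and obeys the same growth bound.

The difference $\Gamma-\Gamma_0$ thus extends to an entire function of period $\pi/3$, that is, to a Laurent series in $e^{6i\theta}$. The growth bound forces it to be constant. Using $\Gamma(0)=0$ and substituting $T=\tanh(u\pi/12)$, we get
\begin{align*}
g\Big(\frac13\Big)=\Gamma_0\Big(\frac\pi6\Big)-\Gamma_0(0)&=\frac12-\sqrt3\int_0^\infty\frac{\tanh(u\pi/12)}{\sinh(u\pi/2)}\,du\\
&=\frac12-\frac{6\sqrt3}{\pi}\int_0^1\frac{(1-T^2)^2\,dT}{(3+T^2)(1+3T^2)}=\frac76-\frac{2\sqrt3}{\pi}.
\end{align*}
The lemma now follows from \eqref{eq:Ag}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:1432}]
By \eqref{eq:kappa} and Lemmas \ref{le:gamma} and \ref{le:A},
\[
\kappa_{1432}=\frac{-8A^2+18A-9}{27}=\frac{3\sqrt3}{2\pi}-\frac{9}{2\pi^2}-\frac13.\qedhere
\]
\end{proof}

\section{The patterns $1234$ and $1243$}

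By symmetry we may take $q=\alpha\oplus12$ with $\alpha\in\{12,21\}$. For these patterns the copies gather near the two ends of the permutation, and we use a different encoding.

Give \textit{type} $3$ to the right-to-left maxima, type $2$ to the right-to-left maxima of the remaining points, and type $1$ to all other points. Each row and column has the type of its point. Read the rows from the top until one of type $2$ has been read. Then read the columns from the left until one of type $2$ has been read, and continue alternately. When the rows run out during a turn of rows, read the remaining columns.

Writing $S_\ell$ for a row and $E_\ell$ for a column of type $\ell$, we obtain the \textit{skeleton}
\begin{align}\label{eq:skeleton}
w=B_1B_2\cdots B_k\,s\,e,\qquad B_i=s^{(i)}S_2\,e^{(i)}E_2.
\end{align}
Here the \textit{row runs} $s,s^{(i)}$ are words in $S_1,S_3$, and the \textit{column runs} $e,e^{(i)}$ are words in $E_1,E_3$. We regard $w$ as a walk $x=(x_1,x_2,x_3)$ in $\mathbb Z^3$, in which $E_\ell$ adds the unit vector $\varepsilon_\ell$ and $S_\ell$ subtracts it. The \textit{chamber} is the region $x_1\ge x_2\ge x_3$. Let $\cV_n$ be the set of words \eqref{eq:skeleton} of length $2n$ that lead from $0$ to $0$ within the chamber.

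\begin{lemma}\label{le:skeleton}
Permutations of length $n$ correspond bijectively to words $w\in\cV_n$ together with a matching of the letters $S_1$ to earlier letters $E_1$. At the end of $B_i$, the number of points northeast of the $i$-th point of type $2$ is $-x_3$.
\end{lemma}

\begin{proof}
The points of type $2$ are decreasing, as are those of type $3$, so both sets are determined by $w$. At the end of $B_i$, the coordinate $x_3$ is the number of type $3$ points southwest of the $i$-th type $2$ point minus the number northeast of it. One of these two numbers is zero. Hence every type $2$ point has a type $3$ point to its northeast if and only if $x_3\le-1$ at each $E_2$.

Next, a point placed in a column and a row of type $1$ is southwest of a type $2$ point if and only if its $E_1$ precedes its $S_1$. A matching with this property exists if and only if $x_1\ge0$ throughout. The coordinate $x_2$ equals $-1$ between each $S_2$ and the next $E_2$, and equals $0$ elsewhere. So the two conditions together say that $w$ stays in the chamber. They also ensure that the points have their intended types.
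\end{proof}

We build the matching from left to right. At each $S_1$, the \textit{default} choice is the leftmost available column if $\alpha=12$, and the rightmost if $\alpha=21$. A choice $j$ places away from the default has \textit{deviation} $j$. It creates $j$ copies of $\alpha$ with the points of the other available columns.

These copies of $\alpha$ are exactly the ones that extend to copies of $q$. Each of them lies southwest of the last type $2$ point read. In particular, only the default matching avoids $q$, and $|\cV_n|=s_n(q)$. Let $f(w)$ be the number of matchings that give exactly $r$ copies. Then
\begin{align}\label{eq:mean}
\frac{s_{n,r}(q)}{s_n(q)}=\bE_nf,
\end{align}
where $\bP_n$ and $\bE_n$ refer to the uniform measure on $\cV_n$.

Call a block $B_i$ \textit{tight} if $-x_3\le r$ at its end. In a matching counted by $f$, the deviations sum to at most $r$. Moreover, nonzero deviations occur only in row runs that directly follow tight blocks.

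\begin{lemma}\label{le:local}
Let $k>2T$, and suppose that none of $B_T,\ldots,B_{k-T}$ is tight. Then $f(w)$ depends only on $u:=B_1\cdots B_T$ and $u':=B_{k-T+1}\cdots B_k\,s\,e$.
\end{lemma}

\begin{proof}
Nonzero deviations occur only in $u$ and $u'$, and the position of the walk is known along both words. Take a copy of $\alpha$ created at a letter $S_1$, and let $v$ be the factor from the later of its two columns to that letter.

The third point of a copy of $q$ extending it is either a type $1$ point with both letters in $v$, or a type $2$ point with its $E_2$ in $v$. The fourth point is of one of these kinds or has type $3$. The number of type $3$ points northeast of a given point can be read from the walk.

If $v$ lies within $u$ or within $u'$, the number of extensions is therefore determined by that word and the deviations in it. Otherwise $v$ contains the end of the non-tight block $B_{k-T}$, and there are more than $r$ extensions. Whether this happens is determined by $u'$ and its deviations.
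\end{proof}

Let $N(x,y;i,j)$ be the number of chamber walks from $x$ to $y$ with $i$ steps of kind $E$ and $j$ steps of kind $S$, the order of the kinds being prescribed. By Pieri's rule for the irreducible characters $\chi_x$ of the unitary group $U(3)$, see \cite{Ste,Rai},
\begin{align}\label{eq:integral}
N(x,y;i,j)=\int_{U(3)}\chi_x\,\overline{\chi_y}\,(\operatorname{tr}U)^i\,(\overline{\operatorname{tr}U})^j\,dU,
\end{align}
whatever the order. By induction on $i+j$, the count is the same when the kind of each step is decided by the previous steps.

We use the \textit{reading strategy}: take $S$ steps up to an $S_2$, then $E$ steps up to an $E_2$, and so on. If one kind is exhausted, finish with the other. When $x_2=y_2=0$, the walks so obtained are exactly those of the form \eqref{eq:skeleton}.

Put
$$\xi:=x_1-x_2+1,\qquad\eta:=x_2-x_3+1,\qquad\Delta(x):=\chi_x(1)=\tfrac12\xi\eta(\xi+\eta).$$
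Let $Q$ be the law of the infinite walk from $0$ that follows the reading strategy, with an unlimited supply of steps, and moves from $x$ to $x'$ with probability $\Delta(x')/(3\Delta(x))$.

\begin{lemma}\label{le:ends}
There is a constant $c$ such that, for every possible initial segment $v$ of the walk $Q$,
$$\bP_n(w\text{ begins with }v)\le c\,Q(v),\qquad\bP_n(w\text{ begins with }v)\to Q(v).$$
For fixed $T$, the pair $(u,u')$ of Lemma \ref{le:local} converges in distribution.
\end{lemma}

\begin{proof}
By \eqref{eq:integral}, $\int|\operatorname{tr}U|^{2n}dU=|\cV_n|$. Together with \eqref{eq:regev4} and $|\chi_x|\le\Delta(x)$, this gives
$$N(x,0;i,j)=O\big(\Delta(x)\,3^{i+j}(i+j+1)^{-4}\big).$$
If $v$ ends at $x$, then $Q(v)=\Delta(x)3^{-|v|}$. The first assertion follows for $|v|\le3n/2$, and \emph{we assert and use it only in this range}.

The probability measure proportional to $|\operatorname{tr}U|^{2n}dU$ concentrates on the scalar matrices as $n\to\infty$. Hence, for fixed $x,y,i,j$ with $\sum_\ell(y_\ell-x_\ell)=j-i$,
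\begin{align}\label{eq:ratio}
\frac{N(x,y;n-i,n-j)}{|\cV_n|}\to\Delta(x)\Delta(y)\,3^{-i-j}.
\end{align}
Taking $y=0$ gives the second assertion. Runs are almost surely finite under $Q$, by \eqref{eq:run} below, so $u$ converges in distribution.

Inverting the permutation induces an involution of $\cV_n$. It reverses the sequence of runs, reverses each run, and exchanges $E$ with $S$. So $u'$ also converges in distribution. It remains to show that the joint probabilities have limits.

Given $u$ and $u'$, the rest of $w$ is a concatenation of complete blocks from some $x$ to some $y$. Let $M(y;i,j)$ count such concatenations, and let $M'(y;i,j)$ count those followed by a row run. Removing a last letter gives
\begin{align*}
M'(y;i,j)&=N(x,y;i,j)-\sum_{\ell\in\{1,3\}}N(x,y-\varepsilon_\ell;i-1,j),\\
M(y;i,j)&=M'(y;i,j)-\sum_{\ell\in\{1,3\}}M'(y+\varepsilon_\ell;i,j-1),
\end{align*}
where terms outside the chamber vanish. Now apply \eqref{eq:ratio}.
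\end{proof}

\begin{lemma}\label{le:tight}
Under $Q$ there are almost surely finitely many tight blocks. The total length $Z$ of the row runs that follow them has finite moments of all orders.
\end{lemma}

\begin{proof}
Let $\varphi:=1/\eta+1/(\xi+\eta)$, so that $2\Delta\varphi=\xi(\xi+2\eta)$. The three steps of kind $E$ change $(\xi,\eta)$ by $(1,0)$, $(-1,1)$ and $(0,-1)$, and those of kind $S$ by the opposite vectors. The polynomial $\xi(\xi+2\eta)$ equals its average over either triple. It is also nonnegative on the walls $\xi=0$ and $\eta=0$. Hence $\varphi$ is a supermartingale under $Q$.

Since $1/\eta\le\varphi\le2/\eta$, a walk with $\eta\ge4(r+1)$ ever returns to $\eta\le r+1$ with probability at most $1/2$. A block is tight precisely when $\eta\le r+1$ at its end. After any block, the next $4(r+1)$ letters are all $S_3$ with probability at least $3^{-4(r+1)}$. So the number of tight blocks has a geometric tail.

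Finally, $\Delta$ grows by a factor of at most $(1+t)^3$ in $t$ steps. Conditionally on everything before a run,
\begin{align}\label{eq:run}
Q(\text{the run has length at least }t)\le(2/3)^t(1+t)^3.
\end{align}
The two tail bounds imply that $Z$ has all moments.
\end{proof}

This gives the last part of Theorem \ref{th:four}.

\begin{proof}[Proof of \eqref{eq:1234}]
At most $2n\cdot9^n(2/3)^{\sqrt n}$ words in $\cV_n$ have a run longer than $\sqrt n$. Since $f\le(n+1)^r$, these words do not affect the moments of $f$, and we discard them. For the other words and large $n$, neither kind of step is exhausted among the first $3n/2$ letters. So Lemma \ref{le:ends} applies to this prefix.

We first bound $\bE_nf^2$. Choose $r+1$ blocks that end between the $n$-th and the $(5n/4)$-th letter. In a permutation with $r$ copies, at least one of the corresponding type $2$ points, say $z$, has no $\alpha$ to its southwest. The type $1$ points above $z$ are determined by the deviations before $z$. Those to the right of $z$ are determined by the deviations before $z$ in the inverse permutation. The remaining ones are southwest of $z$, so they are monotone. Therefore
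$$f\le(r+1)(1+Z_1)^r(1+Z_2)^r,$$
where $Z_1$ and $Z_2$ are the values of $Z$ for the first $3n/2$ letters of $w$ and of its image under inversion. Lemmas \ref{le:ends} and \ref{le:tight} and the Cauchy--Schwarz inequality give $\sup_n\bE_nf^2<\infty$.

Inversion reverses the order of the type $2$ points and preserves tightness. Applying Lemma \ref{le:ends} from both ends, we find that
$$\limsup_{n\to\infty}\bP_n(B_i\text{ is tight for some }T\le i\le k-T)\le2c\,Q(B_i\text{ is tight for some }i\ge T).$$
The right-hand side tends to $0$ as $T\to\infty$. Outside the event on the left, $f$ is a function of $(u,u')$ by Lemma \ref{le:local}, and this pair converges in distribution. Hence $f$ converges in distribution.

As the second moments are bounded, \eqref{eq:mean} has a finite limit. Placing $r$ copies of $q$ in succession to the northwest of an avoider shows that $s_{n,r}(q)\ge s_{n-4r}(q)$. So the limit is at least $9^{-4r}$.
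\end{proof}

\section{Conclusion}

Our arguments do not cover the patterns $1342$, $2413$ and $1324$ of Conjecture \ref{conj:CG}. For $1324$, the main obstacle is that we have no counterpart of Lemma \ref{le:lln}.

By \cite{BWX}, every pattern $\delta_a\oplus(12\cdots c)\oplus\delta_b$ is Wilf-equivalent to a monotone pattern. Theorem \ref{th:layers} deals with $c=0$, and \eqref{eq:1234} deals with the other cases of length four. We expect the latter behavior in general.

\begin{conjecture}
Let $q=\delta_a\oplus(12\cdots c)\oplus\delta_b$ with $a,b,c\ge1$. For every $r\ge1$, the ratio $s_{n,r}(q)/s_n(q)$ converges to a positive constant.
\end{conjecture}

It would also be interesting to evaluate $K(1234,r)$ and $K(1243,r)$, and to find $\kappa_q$ for longer layers.

\end{document}
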